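# The theorems of Gluskin and Peck as $p\to0$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notation.

All spaces are real and $0<p<1$. A $p$-normed space is a vector space $X$ with a quasi-norm satisfying $\|x+y\|^p\le\|x\|^p+\|y\|^p$, and $B_X$ is its unit ball. We write $\mathcal M_n^p$ for the class of $n$-dimensional $p$-normed spaces, with the Banach–Mazur distance $d(X,Y)=\inf\|T\|\,\|T^{-1}\|$.

Gluskin [Gl] showed that $\operatorname{diam}(\mathcal M_n^1)$ has order $n$; see [L-S] for a recent survey of the convex case. For $p<1$, Peck [Pe] proved that $d(X,\ell_2^n)\le n^{1/p-1/2}$, so that $\operatorname{diam}(\mathcal M_n^p)\le n^{2/p-1}$. Bastero, Bernués and Peña [B-B-P] obtained the lower bound $C_pn^{2/p-1}$. Their argument gives a constant $C_p$ which is exponentially small in $1/p$. I know of no later work on the order of this constant as $p\to0$. We shall see that the correct constant is $p^2$, up to logarithms. In particular, Peck's bound can be improved by a factor which tends to $0$ with $p$.

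Put
$$L=\log(e/p),\qquad Q=L^9,\qquad s=1/(pL^2),\qquad \varepsilon=e^{-s}.$$
The letters $c,C$ denote positive absolute constants, and **$P$ denotes a number of the form $p^{-C}$**. All three may change at each occurrence. Outside Section 4, $p$ is smaller than an absolute constant and $n\ge n_0(p)$. Integer parts are omitted.

The Euclidean norm and ball are $|\cdot|$ and $B_2$, the orthogonal projection onto $E$ is $\Pi_E$, and $\gamma$ is the standard Gaussian measure. The centered Gaussian density with covariance $\sigma^2I$ is $\varphi_\sigma$. For a matrix $A$, $\|A\|$ is its Euclidean operator norm and $A_I$ consists of the columns indexed by $I$.

We prove two theorems.

**Theorem 1.** *Let $(a,b)$ be a random vector in $\mathbb R^n\times\mathbb R^{2n}$ with finitely many values, and let $Z\subset\mathbb R^n$ be a subspace with $\dim Z\le p^8n$. Suppose that $n\mathbb E\,a\otimes a=I$, $n\mathbb E\,b\otimes b\le I$, $|\Pi_{Z^\perp}a|\le2$, and*
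$$\mathbb P\{\sqrt n\,|\langle a,\xi\rangle|\le e^{-u}\}\le Q/u\qquad(\xi\perp Z,\ |\xi|=1,\ 0<u\le s).\tag{1}$$
*Then there is a matrix $\Sigma_0$, with $e^{-CQ}I\le\Sigma_0\le CI$ and at most $n/Q^2$ eigenvalues below $c$, such that $y\sim N(0,\Sigma_0)$ has the following property with probability at least $1-e^{-p^4n}$. Every $x$ with $|x-y|\le\varepsilon\sqrt n$ can be written as $\sum\lambda_ia_i$, where the $(a_i,b_i)$ are values of $(a,b)$,*
$$\sum|\lambda_i|^p\le n(1-pL+Cp\log L)\qquad\text{and}\qquad\Big|\sum\lambda_ib_i\Big|\le P\sqrt n.$$

**Theorem 2.** *There are absolute constants $c,C,p_0>0$ with the following properties.*

*i) For all $0<p<1$ and all $n$,*
$$\operatorname{diam}(\mathcal M_n^p)\ge c\,\frac{p^2}{\log^4(e/p)}\;n^{2/p-1}.$$

*ii) For $0<p\le p_0$ and $n\ge n_0(p)$,*
$$\operatorname{diam}(\mathcal M_n^p)\le p^2\log^C(e/p)\;n^{2/p-1}.$$

Theorem 2 is the main result. Part i) follows the scheme of [Gl] and [B-B-P], with more random points, a finer net, and a geometric mean estimate in place of one of the volume estimates.

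Part ii) rests on an alternative. If many functionals nearly vanish at a point of $B_X$, a suitable operator sends that point to a vector with many tiny coordinates. The remaining points carry a measure satisfying (1). Theorem 1 then shows that a typical vector has $p$-norm about $p$ times the obvious bound. One such factor is gained for $T$ and one for $T^{-1}$.

## 2. Selection of columns.

We use the following form, from [B-D-M], of the theorem of Batson, Spielman and Srivastava [B-S-S]. *If $\sum v_i\otimes v_i=I_j$, $\sum u_i\otimes u_i=I_N$ and $m>j$, there are weights $s_i\ge0$, at most $m$ of them nonzero, with*
$$\sum s_iv_i\otimes v_i\ge(1-\sqrt{j/m})^2I,\qquad\sum s_iu_i\otimes u_i\le(1+\sqrt{N/m})^2I.$$
By a change of variables, the two hypotheses may be weakened to $\ge I_j$ and $\le I_N$. The next two lemmas collect variants of known facts.

**Lemma 3.** *i) Let $\mu$ be a finitely supported measure of mass at most $C$ on $\mathbb R^N$, $N\le Cn$. Suppose that the form $n\int v\otimes v\,d\mu$ is at most $CI$, and at least $cI$ on a subspace $G$. For $1\le h\le n$ there is a matrix $A$ with at most $\dim G+h$ columns, all of the form $tv$ with $v\in\operatorname{supp}\mu$ and $0\le t\le1$, such that $\|A\|\le1$ and $|A^T\xi|\ge c(h/n)|\xi|$ on $G$.*

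*In ii)–iv), $A$ has at most $m$ columns, $1\le h\le m$ and $\vartheta=ch/m$.*

*ii) For every subspace $H\subset\mathbb R^m$ there is a set $I$ of at most $\dim H+h$ coordinates such that $|x_I|\ge\vartheta|x|$ on $H$, and $\operatorname{dist}(x,H)\ge\vartheta|x|$ whenever $x_I=0$.*

*iii) If $A$ has $r$ singular values at least $\sigma$, then $|A_I\lambda|\ge\vartheta\sigma|\lambda|$ for some set $I$ of $r-h$ columns and all $\lambda$.*

*iv) For $\sigma>0$ there are a subspace $U$ and a set $I$ of at most $\dim U+h$ columns with $U\cap B_2\subset(\vartheta\sigma)^{-1}A_IB_2$ and $\|\Pi_{U^\perp}A\|\le\sigma/\vartheta$.*

*v) Let $G$ be invariant under $A_1A_1^T$, with $|A_1^T\xi|\ge\sigma|\xi|$ on $G^\perp$. Let $\|A_2\|\le M$ and $|A_2^T\xi|\ge\sigma'|\xi|$ on $G'\subset G$, where $\sigma,\sigma'\le1\le M$. Then $|[A_1,A_2]^T\xi|\ge\sigma\sigma'|\xi|/(3M)$ on $G^\perp\oplus G'$.*

*vi) (See [A-B].) If $A$ is an $n\times(n+e)$ matrix of rank $n$ and $0\le e'<e$, then $\operatorname{tr}(A_IA_I^T)^{-1}\le\frac{e+1}{e'+1}\operatorname{tr}(AA^T)^{-1}$ for some set $I$ of $n+e'$ columns.*

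**Proof:** i) Apply the quoted theorem with $m=\dim G+h$ to the vectors $\sqrt{\mu(v)}\,\Pi_Gv$ and $\sqrt{\mu(v)}\,(v,e_r)$, indexed by $(v,r)$ with $1\le r\le n$. Multiply the weights by $cm/n$. The component $e_r$ ensures that the resulting multipliers $t$ are at most $1$.

ii) The first assertion is i) for the uniform measure on the canonical basis of $\mathbb R^m$. If $x_I=0$ and $x=y+z$ with $y\in H$, $z\perp H$, then $|z|\ge|y_I|\ge\vartheta|y|$. This gives the second.

iii) Apply ii) to the span of the other right singular vectors, and delete the selected columns.

iv) Let $H$ be spanned by the right singular vectors with singular value at least $\sigma$. By ii) and duality there is a linear map $J:H\to\mathbb R^I$ with $\Pi_HJ=\mathrm{id}$ and $\|J\|\le Cm/h$. Take $U=AJH$. We have $|AJ\lambda|\ge\sigma|\lambda|$ on $H$, and $\|A-AJ\Pi_H\|\le\sigma(1+\|J\|)$.

v) If $\xi=y+z$ with $y\in G^\perp$ and $z\in G'$, then $|A_1^T\xi|\ge\sigma|y|$ and $|A_2^T\xi|\ge\sigma'|z|-M|y|$.

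vi) Deleting the column $a_i$ increases the trace by $|(AA^T)^{-1}a_i|^2/(1-\langle(AA^T)^{-1}a_i,a_i\rangle)$. The numerators add up to the trace and the denominators to $e$. So one column can be deleted at the cost of a factor $1+1/e$. Iterate. ///

**Lemma 4.** *i) Form a matrix from at most $Ln$ independent copies of a random vector $v\in\mathbb R^N$, where $N\le Cn$ and $n\mathbb E\,v\otimes v\le CI$. With probability at least $0.9$, deleting $h$ suitable columns leaves a matrix of norm at most $CL\sqrt{n/h}$.*

*ii) Let $X_t$ be independent positive semidefinite $N\times N$ matrices, and suppose that the $j$ largest eigenvalues of each have sum at most $R$. If $\mathbb E\sum X_t=MI$, the probability that $\sum X_t$ has $j$ eigenvalues at most $M/2$ is at most $\binom Nje^{-jM/(8R)}$. If $\mathbb E\sum X_t\le MI$, the probability that it has $j$ eigenvalues at least $6M$ is at most $\binom Nj2^{-6jM/R}$.*

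*iii) Two subsets of $\mathbb R^N$ of Gaussian measure at least $e^{-u}$ contain points which differ in at most $\sqrt{2uN}$ coordinates.*

*iv) $\gamma(S+x)\ge\gamma(S)^2e^{-|x|^2}$.*

**Proof:** i) This selection argument is familiar from [B-T]. Symmetrization and contraction give $\mathbb E\sup_{|\xi|=1}\sum|\langle v_i,\xi\rangle|\le CL\sqrt n$. By Markov's inequality and the little Grothendieck theorem, with probability at least $0.9$ there are weights $\delta_i$ with sum $1$ and $\sum\langle v_i,\xi\rangle^2/\delta_i\le CL^2n|\xi|^2$. Delete the indices with $\delta_i>1/h$.

ii) For $j=1$ these are the matrix Chernoff inequalities [Tr]. In general, apply them to the additive compounds of the $X_t$ on $\bigwedge^j\mathbb R^N$, whose eigenvalues are the sums of $j$ eigenvalues.

Finally, iii) follows from the bounded differences inequality [McD], and iv) from Cauchy–Schwarz. ///

## 3. Gaussian vectors in $p$-convex hulls.

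This section proves Theorem 1. We first find representations in which many coefficients are moderately small. A second argument then produces the much smaller coefficients that we need. Put
$$\alpha=Q^{-2}/20,\quad\delta=Q^{-15},\quad d=Q^{-25}n,\quad\theta=Q^{-42},\quad\beta=Q^{-170},\quad\varepsilon_1=e^{-Q^3}.$$
The *companion* of a matrix with columns $t_ia_i$ is the matrix with columns $t_ib_i$. For an event $\Omega$ let
$$\Sigma(\Omega)=n\mathbb E[a\otimes a;\Omega]+e^{-100Q}I.$$

**Lemma 5.** *There are an event $\Omega\subset\{|a|^2\ge\alpha\}$ and a $d$-dimensional subspace $E$ such that:*

*i) $\mathbb E[|\Pi_{Z^\perp}a|^2;\Omega^c]\le5\alpha$.*

*ii) If $\Omega'\subset\Omega$ and $\mathbb P(\Omega\setminus\Omega')\le Q^{-4}$, there is a subspace $E'\subset E$ of codimension at most $Cd/Q$ with*
$$\langle x,\xi\rangle^2\le C\langle\Sigma(\Omega)^{-1}x,x\rangle\;n\mathbb E[\langle a,\xi\rangle^2;\Omega']\qquad(x\in E',\ \xi\perp Z).$$

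**Proof:** The event $\Omega_0=\{|a|^2\ge\alpha\}$ has probability at least $1/5$, since $\mathbb E|\Pi_{Z^\perp}a|^2\ge1-p^8$. Choose $\Omega\subset\Omega_0$ and $E$ to maximize
$$\log\det\big(\Pi_E\Sigma(\Omega)^{-1}|_E\big)-\frac{101Qd}{\alpha}\,\mathbb P(\Omega_0\setminus\Omega).$$
The first term lies in $[-d,100Qd]$. Hence $\mathbb P(\Omega_0\setminus\Omega)\le\alpha$, which gives i).

By maximality, passing to $\Omega'$ increases the first term by at most $Cd/Q$. Since $\Sigma(\Omega')^{-1}\ge\Sigma(\Omega)^{-1}$, we have $\Sigma(\Omega')^{-1}\le e\,\Sigma(\Omega)^{-1}$ as forms on a subspace $E'\subset E$ of codimension at most $Cd/Q$. Also $\mathbb P(\Omega')\ge1/10$, so (1) with $u=20Q$ gives $\langle\Sigma(\Omega')\xi,\xi\rangle\le2n\mathbb E[\langle a,\xi\rangle^2;\Omega']$ for $\xi\perp Z$. Now use Cauchy–Schwarz. ///

Let $\tilde\mu$ be the image of the measure $(1_\Omega+e^{-100Q})\mathbb P$ under $(a,b)$. Apply Lemma 3 i) to $(\Sigma(\Omega)^{-1/2}a,b)$ under this measure, with $h=n$. We obtain a matrix $A_0$ with $2n$ columns $ta$, $0\le t\le1$, and companion of norm at most $1$, such that
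$$c\,\Sigma(\Omega)\le\Sigma_0:=A_0A_0^T\le\Sigma(\Omega).$$
By Lemma 5 i), $\Sigma_0$ has the spectral properties required in Theorem 1.

**For the rest of this section we use the Euclidean structure in which $\Sigma_0=I$.** Then (1) holds with $CQ$ in place of $Q$, and $|a|^2\ge c\alpha$ on $\Omega$. Lemma 3 i) applies to $\tilde\mu$ and every $G\subset\mathbb R^n$. Lemma 5 ii) becomes
$$n\mathbb E[\langle a,\xi\rangle^2;\Omega']\ge c|\Pi_{E'}\xi|^2\qquad(\xi\perp Z).\tag{2}$$

Take two independent samples of $(a,b)$: a *batch* of size $\delta n$ and a *pool* of size $Ln$. Let $\omega$ denote the pair of samples.

**Lemma 6.** *After conditioning $\omega$ on an event of probability at least $1/2$, we can associate with it matrices $A$ and $\Xi$ such that:*

*i) $A$ has at most $n+3\beta n$ columns $ta$, with $0\le t\le P$, and $t\le1$ for all but $\delta n$ of them. Both $A$ and its companion have norm at most $P$. All but $Cn/L$ of the columns are distinct terms of the pool, and these form a matrix of norm at most $CL^2$.*

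*ii) Every $x$ equals $A\lambda$ for some $\lambda$ with $|\lambda|\le2\beta^{-3}|x|$ which has $\Xi x$ as a subvector.*

*iii) $\Xi$ has between $d/4$ and $d$ rows, each of length at most $Q^{15}\beta^{-1/2}$, and $\Xi\Xi^T\ge\theta^2I$.*

*iv) Let $\omega'$ be an independent copy of $\omega$. Let $j$ be the number of eigenvalues below $\theta^2$ of the Gram matrix of all the rows of $\Xi$ and $\Xi'$. Then $\mathbb E\,\varepsilon_1^{-2j}\le e^{p^6n/2}$.*

**Proof:** *The batch.* Let $V$ consist of the batch vectors which lie in $\Omega$ and have $|a|\le Q^3$. Each of the following events has probability at least $0.9$:

- at most $p^7n$ singular values of $V$ exceed $3Q^4$;
- deleting $p^7n$ columns leaves a matrix $V_0$ which, with its companion, has norm at most $P$;
- $\operatorname{tr}(\Pi_E\Pi_{\operatorname{range}V})\le d/100$.

The first two come from Lemma 4. For the third, the off-diagonal part of $V^TV$ has expected squared Hilbert–Schmidt norm at most $C\delta^2n$, and the diagonal entries are at least $c\alpha$. So, on average, at most $C\delta^2n/\alpha^2\le Cd/Q$ eigenvalues of $V^TV$ are below $c\alpha/2$. The other singular directions contribute at most $C\|\Pi_EV\|_{HS}^2/\alpha$ to the trace, and this has mean at most $C\delta d/\alpha$.

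Apply Lemma 3 iv) to $V_0$ with $h=p^2n$ and $\sigma=p^4$. We get $U\subset\operatorname{range}V$ and a submatrix $V_1$ with at most $\dim U+p^2n$ columns, such that $U\cap B_2\subset PV_1B_2$ and $\|\Pi_{U^\perp}V_0\|\le p$.

*The pool.* Keep the pool vectors which lie in $\Omega$. In the original Euclidean structure, the compression of $\sum a\otimes a$ to $Z^\perp$ has Hilbert–Schmidt variance at most $16Ln$. By Lemma 5 i), with probability at least $0.9$ it is at least $L/4$ on a subspace of codimension $Cn/L$. In the present structure, all but $Cn/L$ eigenvalues of $\sum a\otimes a$ are then at least $1$. With probability at least $0.9$, deleting $n/L$ columns makes the norm of the pool matrix and of its companion at most $CL^2$. We condition on the five events mentioned.

By Lemma 3 i) and v), adding $Cn/L$ columns makes the $n$-th singular value at least $c/L$. Apply Lemma 3 vi) to the projection of this matrix onto $U^\perp$. We keep at most $\dim U^\perp+\beta n$ columns, and the trace in vi) is at most $CL^3n/\beta$. At most $\beta n/2$ squared singular values of the projection are now below $\beta^3$. Adding $\beta n$ further columns, by i) and v), makes all its singular values at least $\beta^3$.

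Call the resulting unprojected matrix $A_1$, and let $R=(\Pi_{U^\perp}A_1)^+$ be the pseudo-inverse. Its rows $\xi_i$ are orthogonal to $U$, and
$$\|R\|\le\beta^{-3},\qquad\|R\|_{HS}^2\le CL^3n/\beta,\qquad|Rx|\ge cL^{-2}|\Pi_{U^\perp}x|.$$
The vector $x-A_1Rx$ belongs to $U$ and has length at most $P|x|$. So $A=[A_1,PV_1]$, with a sufficiently large $P$, satisfies i), and it satisfies ii) for any choice of rows of $R$ as $\Xi$.

*The rows.* The restriction $R|_E$ has at least $0.9d$ singular values at least $cL^{-2}$. Discard the $d/10$ longest rows; the others have length at most $Q^{15}\beta^{-1/2}$. Lemma 3 iii) selects $d/2$ of them, forming a matrix $\Xi_0$ with
$$|\Pi_E\Xi_0^Tu|\ge Q^{-28}|u|.\tag{3}$$

We now remove outliers, an idea used in [D-V]. Put $\bar a=\Xi_0a$ and
$$S=n\mathbb E[\bar a\otimes\bar a;\Omega']+Q^{-58}I.$$
Start with $\Omega'=\Omega\cap\{|a|\le Q^3\}$. While some atom of $\Omega'$ has $\langle S^{-1}\bar a,\bar a\rangle>Q^{-19}$, remove it and update $S$. Removing an atom of mass $y$ lowers $\log\det S$ by at least $ynQ^{-19}$, and the total decrease is at most $Cd\log Q\le dL$. Thus at the end $\mathbb P(\Omega\setminus\Omega')\le(C+L)Q^{-6}\le Q^{-4}$.

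By (2) and (3), $S$ has at least $0.4d$ eigenvalues at least $cQ^{-56}$. Lemma 3 iii), applied to $S^{1/2}$, gives a set $T$ of at least $d/4$ indices with $S\ge4Q^{-58}I$ on $\mathbb R^T$. Let $\Xi$ consist of the rows in $T$. Then iii) holds.

*Proof of iv).* Fix $\omega$. Apply Lemma 4 ii) to the matrices
$$S^{-1/2}\big(1_{\Omega'}\,\bar a\otimes\bar a+Q^{-58}I/n\big)S^{-1/2},$$
where $a$ runs over the batch of $\omega'$, before conditioning. Their sum has mean $\delta I$, and each has trace at most $2Q^{-19}$. Hence, after conditioning, the number $j_1$ of eigenvalues of the sum which are at most $\delta/2$ satisfies
$$\mathbb P(j_1\ge i)\le2\binom nie^{-iQ^4/16}.$$
On a subspace of codimension $j_1$ in $\mathbb R^T$ we have $|V'^T\Xi^Tu|\ge Q^{-37}|u|$.

Put $\zeta=\Xi^Tu+\Xi'^Tu'$. Require in addition that $\Xi^Tu$ be orthogonal to the deleted columns of $V'$, and that $\zeta$ be orthogonal to its $p^7n$ leading singular directions. Then
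$$3Q^4|\zeta|\ge|V_0'^T\zeta|\ge Q^{-37}|u|-p\beta^{-3}|u'|.$$
Add the same inequality with $\omega$ and $\omega'$ exchanged, and call the corresponding count $j_2$. We get $|\zeta|\ge\theta|(u,u')|$ on a subspace of codimension at most $j_1+j_2+4p^7n$. Since $\mathbb E\,e^{4Q^3j_1}\le2\exp(ne^{-Q^4/32})$, iv) follows by Cauchy–Schwarz. ///

Say that $\omega$ *pins* $x$ if $|x|\le3\sqrt n$ and at least $5\beta n$ entries of $\Xi x$ have modulus at most $\varepsilon_1$.

**Lemma 7.** *There is a set $G$ with $\gamma(G)\ge e^{-4p^6n}$ such that $\mathbb P(\omega\text{ pins }x)\ge e^{-2n}$ for all $x\in G$.*

**Proof:** We apply the second moment method to a Riesz-type product. Let $r=\theta/L$, $\eta=e^{-L^2/2}$ and
$$\psi(t)=1+\frac r{2\pi}\int_{|u|>1/r}e^{-\varepsilon_1^2u^2/2}e^{iut}\,du.$$
Directly from this formula,
$$\tfrac12+r\varphi_{\varepsilon_1}\le\psi\le2+r\varphi_{\varepsilon_1},\qquad|\psi*\varphi_\theta-1|\le\eta,\qquad(\log\psi)''\ge-\varepsilon_1^{-4}.$$
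Write $\Psi(\zeta)=\prod\psi(\zeta_i)$, and put $f(x)=\mathbb E_\omega[\Psi(\Xi x);\ \omega\text{ pins }x]$.

*Second moment.* Fix $\omega,\omega'$ and let $\zeta=(\Xi x,\Xi'x)$ with $x\sim\gamma$. Let $w$ be $\theta$ times an independent standard Gaussian vector in the $j$-dimensional eigenspace of Lemma 6 iv). The covariance of $\zeta+w$ is at least $\theta^2I$, so $\mathbb E\Psi(\zeta+w)\le(1+\eta)^{2d}$. On the other hand,
$$\Psi(\zeta+w)+\Psi(\zeta-w)\ge2\Psi(\zeta)\exp(-\varepsilon_1^{-4}|w|^2/2).$$
Averaging gives $\mathbb E\Psi(\zeta)\le(1+\eta)^{2d}\varepsilon_1^{-2j}$. Therefore $\int f^2d\gamma\le e^{p^6n}$.

*First moment.* Fix $\omega$. Since $\|\theta\Xi^+\|\le1$, we can write $x=x'+\theta\Xi^+g$, where $x'$ and $g$ are independent centered Gaussian vectors and $g$ is standard. Then $\Xi x=\Xi x'+\theta g$. By Lemma 6 iii), each entry of $\Xi x'$ lies in $[-\theta,\theta]$ with probability at least $cQ^{-142}$. So, with probability at least $cQ^{-142}$, this happens for at least $cQ^{-142}d$ entries, and also $|x'|\le2\sqrt n$.

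Fix such an $x'$ and reweight the law of $g$ by $\Psi(\Xi x'+\theta g)$. The normalizing factor is at least $(1-\eta)^d$. Under the new law the $g_i$ are independent, with second moments at most $C$. For each of the entries above, $|(\Xi x)_i|\le\varepsilon_1$ has probability at least $cr/\theta=c/L$. Since $Q^{-142}d/L$ is much larger than $\beta n$, the point $x$ is pinned with probability at least $1/2$ under the new law. Hence $\int f\,d\gamma\ge e^{-p^6n}$.

By the Paley–Zygmund inequality, $G=\{f\ge\frac12e^{-p^6n}\}$ has the required measure. Finally $\Psi(\Xi x)\le\varepsilon_1^{-d}\le e^n$. ///

Let $C_0$ be a large absolute constant, to be fixed in Lemma 9, and put
$$u_0=C_0LQ,\qquad k=\frac ns\log\frac s{u_0},\qquad\Lambda=\beta^{-4},\qquad r=\varepsilon_1^{1/2}.$$
Thus $k$ has order $pL^3n$. Call a matrix $M=A_B\operatorname{diag}(\Lambda t_i)$ *admissible for $\omega$* if:

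- $|B|\le n-k+4p^2n$, and $A_B$ has $n-k$ singular values at least $\varepsilon_1^2$;
- the $t_i$ are integers in $[1,p^{-2}]$ with sum at most $2n$.

There are at most $C^n$ admissible matrices for each $\omega$. By Lemma 6 ii), $\Lambda^2AA^T\ge I$. As $B$ omits at most $4\beta n$ columns, all but $4\beta n$ eigenvalues of $MM^T$ are at least $1$.

**Lemma 8.** *If $\omega$ pins $x$, then $|x-Mv|\le r\sqrt n$ for some admissible $M$ and some $v$ with $|v|\le2\sqrt n$.*

**Proof:** We use an approximate version of Carathéodory's reduction. Replace the pinned coefficients in Lemma 6 ii) by zero. This gives $\lambda^0$ with at most $n-2\beta n$ nonzero entries, $|\lambda^0|\le6\beta^{-3}\sqrt n$ and $|x-A\lambda^0|\le P\varepsilon_1\sqrt n$. Minimize
$$|\operatorname{supp}\lambda|+r^{-1}\sqrt n\,|x-A\lambda|$$
subject to $\|\lambda\|_1\le\Lambda n$ and $|\lambda_i|\le\max(|\lambda_i^0|,\Lambda p^{-2})$. Comparison with $\lambda^0$ shows that a minimizer $\lambda$, with support $J$, has $|J|\le n-\beta n$ and $|x-A\lambda|\le r\sqrt n$.

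Suppose that $|A_Jz|\le\varepsilon_1|z|$ on a subspace $N$ of dimension $3p^2n$. Take a vertex of the polytope of feasible points of $\lambda+N$ which have, weakly, the signs of $\lambda$. At least $3p^2n-1$ of its coordinates in $J$ vanish or attain their bound, and at most $p^2n$ can attain their bound. So the first term of the objective drops by at least $p^2n$, while the second grows by at most $Prn$. This is impossible.

Thus $A_J$ has $\varrho\ge|J|-3p^2n$ singular values at least $\varepsilon_1$. Take an $(n-k-\varrho)$-dimensional subspace $G'$ orthogonal to the corresponding left singular vectors. Apply Lemma 3 ii) to $A^TG'$ with $h=p^2n$, and add the selected columns to $J$. By Lemma 3 v), the resulting set $B$ is as required. Take $t_i=\min(1+\lfloor|\lambda_i|/\Lambda\rfloor,\,p^{-2})$ and $v_i=\lambda_i/(\Lambda t_i)$. ///

For admissible $M$ let $h_M$ be the centered Gaussian density with covariance
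$$\Gamma_M=MM^T(I+MM^T)^{-1}+p^6\Pi_Z+\varepsilon^2I,$$
and put $H=\mathbb E_\omega\sum_Mh_M$. The eigenvalue bounds for $MM^T$, together with $\beta Q^3\le1$, show that
$$\Gamma\ge\Gamma_M,\quad\Gamma\ge e^{-2u}I,\quad u\ge0\qquad\Longrightarrow\qquad(\det\Gamma)^{-1/2}\le C^ne^{uk}.\tag{4}$$
Taking $u=s$ gives $h_M(0)\le p^{-n}$ and $H(0)\le p^{-n}$.

**Lemma 9.** *For suitable absolute constants $C_0$ and $K$, we have $\gamma\{H\ge K^{-n}\}\ge\frac12e^{-p^5n}$.*

**Proof:** Here the constants $C$ do not depend on $C_0$ or $K$. Let $R=e^{2u_0}$, and let $F$ be obtained from $H$ by restricting its Fourier transform to $R\sqrt nB_2$.

**Claim.** *Given $K$, we have $\|H-F\|_{L_2(dx)}\le K^{-3n}$ if $C_0$ is large enough.*

We first deduce the lemma. For $x,M,v$ as in Lemma 8,
$$\langle(\Gamma_M+r^2I)^{-1}x,x\rangle\le|v|^2+|Mv|^2+n\le Cn.$$
So Lemma 7 gives $H*\varphi_r\ge C^{-n}$ on $G$. Let $D=\{|F|>2K^{-n}\}$. By the Claim it suffices to show that $\gamma(D)\ge e^{-p^5n}$. Suppose not.

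Put $\rho=e^{-3u_0}$ and $\rho_i=\rho(1+i/n)$ for $0\le i<n$. For independent $x,g\sim\gamma$, Cauchy–Schwarz gives
$$\mathbb P(x+\rho_ig\in D)\le\gamma(D)^{1/2}e^{C\rho^4n}\le e^{-p^5n/3}.$$
By Markov's inequality, the Claim and the lower bound for $\gamma(G)$, some $x\in G$ satisfies
$$|(H-F)*\varphi_r(x)|\le K^{-n}\qquad\text{and}\qquad\mathbb P_g(x+\rho_ig\in D)\le e^{-p^5n/6}\quad\text{for all }i.$$
For large $K$, it follows that $F*\varphi_r(x)\ge C^{-n}$. Since $\widehat H\ge0$, we have $|F|\le H(0)\le p^{-n}$. Hence there is $x_0$ with $|x_0-x|\le Lr\sqrt n$ and $F(x_0)\ge C^{-n}$.

As $Lr/\rho\le p^3$, Lemma 4 iv) gives $\mathbb P_g(x_0+\rho_ig\in D)\le e^{-p^5n/13}$. So there is $y$, with $|y|\le2\sqrt n$, such that no $x_0+\rho_iy$ lies in $D$. The $n$-th derivative of $t\mapsto F(x_0+ty)$ is bounded by $(2Rn)^np^{-n}$. The Lagrange coefficients for evaluation at $0$ from the nodes $\rho_i$ have absolute sum at most $(4n)^{n-1}/(n-1)!\le(4e)^n$. Therefore
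$$C^{-n}\le F(x_0)\le2(4e/K)^n+(4R\rho n/p)^n/n!.$$
Since $R\rho=e^{-u_0}\le p^2$, this is false for large $K$. ///

**Proof of the Claim:** Fix $\omega$, an admissible $M$, and $u\in[u_0,s]$. We show that
$$\mathbb P_{\omega'}\{\lambda_{\min}(\Gamma_M+\Gamma_{M'})\le e^{-2u}\text{ for some }M'\text{ admissible for }\omega'\}\le(CLQ/u)^n.\tag{5}$$
Let $N$ be the projection onto $Z^\perp$ of the eigenspace of $MM^T$ for the eigenvalues below $1$. Then $\dim N\le4\beta n$. A unit vector $\xi$ witnessing the event in (5) is within $Pe^{-u}$ of $N$, by the definition of $\Gamma_M$.

Let $W$ consist of the pool vectors used in $M'$. It has at least $n-Cn/L$ columns and norm at most $CL^2$. By operator monotonicity, $\Gamma_{M'}\ge WW^T/(1+\|W\|^2)$, so $|W^T\xi|\le Pe^{-u}$. Consequently some unit vector $\xi_1\in N$ satisfies
$$\sqrt n\,|\langle a_i,\xi_1\rangle|\le e^{-u/2}$$
for a set of $n-Cn/L$ indices of the pool of $\omega'$.

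We bound the probability of this by a sample compression argument. Intersect these slabs with a fixed cube circumscribed about $N\cap B_2$. The resulting polytope has a vertex of length at least $1$, determined by $\dim N$ of its constraints. There are at most $(CL)^n$ choices for the set of indices and these constraints. Once the vectors occurring in the constraints are fixed, so is the vertex. By (1), each of the other vectors satisfies its inequality at this vertex with probability at most $CQ/u$, independently. Allowing a factor $2$ for the conditioning, the probability is at most $(CL)^n(CQ/u)^{n-Cn/L}$. As $u^{1/L}\le e$, this proves (5).

By Plancherel's theorem,
$$\|H-F\|_2^2\le\mathbb E\sum_{M,M'}\int_{|\xi|>R\sqrt n}e^{-\langle(\Gamma_M+\Gamma_{M'})\xi,\xi\rangle/2}\,d\xi.$$
By (4), the pairs with $\lambda_{\min}>e^{-2u_0}$ contribute at most $C^ne^{u_0k}\exp(-e^{2u_0}n/4)$. By (4) and (5), the others contribute at most
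$$\sum_{u=u_0}^s\big(CLQ\,e^{uk/n}/u\big)^n.$$
The function $e^{uk/n}/u$ is convex, and by the choice of $k$ it is at most $2/u_0$ at both endpoints. So the sum is at most $s(C/C_0)^n$. ///

**Proof of Theorem 1:** If $H(x)\ge K^{-n}$, then $h_M(x)\ge C^{-n}$ for some admissible $M$. Thus $\langle\Gamma_M^{-1}x,x\rangle\le CLn$, and
$$x=Mv+p^3z+\varepsilon w,\qquad z\in Z,\quad|v|,|z|,|w|\le C\sqrt{Ln}.$$
The possible vectors $z$ have an $\varepsilon\sqrt n$-net of size at most $e^{2sp^8n}\le e^{p^7n}$. Restrict to the most likely point $z_0$ of this net, and translate by $-p^3z_0$. By Lemma 9 and Lemma 4 iv), the set
$$G_1=\{Mv+\varepsilon w:\ M\text{ admissible for some }\omega,\ |v|,|w|\le L\sqrt n\}$$
has Gaussian measure at least $e^{-5p^5n}$.

Write $y=A_0g$, with $g$ standard in $\mathbb R^{2n}$. By Lemma 4 iii), with probability at least $1-e^{-p^4n}$ we have $y\in G_1+A_0g'$, where $|g'|\le4\sqrt n$ and $g'$ has at most $Cp^2n$ nonzero entries. A point $x$ within $\varepsilon\sqrt n$ of $y$ in the original norm then equals $Mv+A_0g'+w$, with $|w|\le e^{CQ}\varepsilon\sqrt n$.

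Apply Lemma 3 i), with $h=p^2n$, to the eigenspace of the $k$ smallest eigenvalues of $MM^T$. The component of $w$ in that space is matched by $k+p^2n$ further columns, with coefficient vector of length at most $P|w|$. What remains of $w$ equals $Mv'$, with $|v'|\le P\varepsilon_1^{-2}|w|\le\sqrt n$.

We have now expressed $x$ by three groups of terms. We estimate $\sum|\lambda_i|^p$ in each group by Hölder's inequality.

- The terms of $A_0g'$ contribute at most $Cp^2n$.
- The terms of $M(v+v')$ contribute at most $(n-k+4p^2n)(1+Cp\log L)$. Indeed, $\Lambda\le L^C$, the $t_i$ and the $|v_i+v_i'|$ have averages at most $CL$, and only $\delta n$ columns carry a factor $P$.
- The further columns contribute at most $(k+p^2n)e^{-p(s-CQ)}$.

Since $ps=L^{-2}$ and $ks\ge n(L-C\log L)$, the total is at most $n(1-pL+Cp\log L)$. All companions have norm at most $P$, and all coefficient vectors have length at most $P\sqrt n$. This gives the bound for $\sum\lambda_ib_i$. ///

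## 4. The constant in Gluskin's theorem.

In this section $0<p<1$ and $n$ are arbitrary. Put $N=\lceil C_0nL/p\rceil$, $t=c_0p/L^2$ and $\kappa=n^{1/p-1/2}$. Here $C_0$ is a new large constant, and $c_0$ is small in terms of $C_0$.

For unit vectors $x_1,\dots,x_N$, consider the space whose unit ball is the $p$-convex hull of the $\pm e_i$ and the $\pm x_j$. Fix such a space $Y$. Note that $\|x\|_Y\le\kappa|x|$. The Carathéodory theorem of [B-B-P] states that every nonzero point of the $p$-convex hull of a set lies in the $p$-convex hull of a linearly independent subset. Hence $B_Y$ is covered by at most $M^n$ sets $DB_{\ell_p^n}$ with $0<|\det D|\le1$, where $M=CC_0L/p$.

**Lemma 10.** *If $|\det T|=1$ and $x$ is uniform on the sphere, then $\mathbb P\{\|Tx\|_Y\le et\kappa\}\le e^{-n}$.*

**Proof:** Write $x=g/|g|$ with $g\sim\gamma$. The event $|g|\le2\sqrt n$ is independent of $x$ and has probability at least $3/4$. If both events occur, the arithmetic-geometric mean inequality shows that $\lambda=D^{-1}Tg$ satisfies $\prod|\lambda_i|\le(2et)^n$ for one of the matrices $D$.

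The successive conditional standard deviations of the $\lambda_i$ have product $|\det D^{-1}T|\ge1$. For $0<q<1$ we have $\sup_m\mathbb E|\sigma g_1+m|^{-q}\le C\sigma^{-q}/(1-q)$. So $\mathbb E\prod|\lambda_i|^{-q}\le(C/(1-q))^n$. Take $q=1-1/\log(1/t)$. By Markov's inequality the probability in question is at most $(CMt\log(1/t))^n$, which is at most $e^{-n}$ for small $c_0$. ///

**Proof of Theorem 2 i):** Let $\rho=tp^{1/p}$, so that $t^p+\rho^p\le(et)^p$. Take a maximal $\rho$-separated subset $\mathcal N$, in the Euclidean operator norm, of
$$\{T:\ |\det T|=1,\ \|Te_i\|_Y\le t\kappa\text{ for all }i\}.$$
The balls of radius $\rho/2$ about its points consist of matrices whose columns lie in $et\kappa B_Y$. The operator norm unit ball has volume at least $(c/\sqrt n)^{n^2}$, and $\operatorname{vol}(B_Y)\le(MC^{1/p}n^{-1/p})^n$. Therefore
$$|\mathcal N|\le\big(M(C/p)^{1/p}\big)^{n^2}.$$

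Let $X$ be generated by independent uniform points $x_j$. If $|\det T|=1$ and $\|T:X\to Y\|\le t\kappa$, then some $T'\in\mathcal N$ has $\|T'x_j\|_Y\le et\kappa$ for all $j$. By Lemma 10 this has probability at most $|\mathcal N|e^{-nN}$, which is below $1/2$ for large $C_0$.

Choose $X$ and $Y$ independently at random, and apply this estimate in both directions. With positive probability $d(X,Y)\ge t^2\kappa^2$. ///

## 5. The constant in Peck's theorem.

We return to small $p$ and large $n$, and prove Theorem 2 ii). Call $X\in\mathcal M_n^p$ *exceptional* if $d(X,Y)\le p^2n^{2/p-1}$ for all $Y\in\mathcal M_n^p$. Only pairs of non-exceptional spaces need to be considered.

We start in the position where $B_2$ is the ellipsoid of minimal volume containing $B_X$. John's theorem gives a probability measure on $B_X$ with $n\mathbb E\,v\otimes v=I$. In this position Peck's estimate reads
$$\|x\|^p\le n(|x|/\sqrt n)^p.\tag{6}$$

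**Lemma 11.** *Let $W\subset X$ be a subspace with $\dim W\le CpLn$. Suppose that $W\cap B_2\subset\varepsilon^{-C}VB_2$, where $V$ has at most $\dim W+p^2n$ columns, all in $B_X$. After a change of coordinates whose norm and inverse norm are at most $P$, the space $W$ lies in the span $W_0$ of the first $d_0=\dim W+p^2n$ basis vectors, and*
$$\|x\|^p\le d_0+Cpn+\sum_{i>d_0}|x_i|^p\qquad(|x|\le e^s\sqrt n).\tag{7}$$

**Proof:** Apply Lemma 3 i) to John's measure with $G=W^\perp$ and $h=p^2n$. By Lemma 3 iii), the resulting matrix splits as $[A',A'']$, where $A'$ has $\dim W^\perp-h$ columns, $|\Pi_{W^\perp}A'\lambda|\ge|\lambda|/P$, and $A''$ has at most $2h$ columns.

On $G_1=(W+\operatorname{range}A')^\perp$ we have $|A''^T\xi|\ge|\xi|/P$. So $\Pi_{G_1}A''$ has a right inverse $J$ of norm at most $P$. Use the coordinates $(w,y,\lambda)$ defined by $x=w+A''Jy+A'\lambda$, with $w\in W$ and $y\in G_1$. By Hölder's inequality, the first two summands contribute at most $(\dim W+3h)e^{Cps}\le d_0+Cpn$ to $\|x\|^p$. ///

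**Proposition 12.** *If $X$ is not exceptional, there are coordinates satisfying (7), with $d_0\le CpLn$ and $B_X\subset PB_2$, and a set $\mathcal A\subset B_X$ containing the $e_i$ with $i>d_0$, such that*
$$|\mathcal A|\le2e^{p^{10}n},\qquad B_X\subset\mathcal A+W_0+\varepsilon^2B_2.$$

**Proof:** Start in the John position. In this proof put $d=C_1pLn$, with $C_1$ large, and $\eta=cp^5\varepsilon^4$.

**Case 1.** *Some $d$-dimensional subspace $E$ has $\mathbb E\sup_{a\in B_X}\langle a,\Pi_{E^\perp}g\rangle\le\eta\sqrt n$.*

By Sudakov's inequality, $B_X$ splits into at most $e^{p^{10}n}$ cells such that every difference $v$ of two points in one cell has $|\Pi_{E^\perp}v|\le2\varepsilon^4$. Build a matrix $V$ by adding such differences as long as one of them has $\langle(\varepsilon^8I+VV^T)^{-1}v,v\rangle>\varepsilon^{-2}$. After $m$ steps, Fischer's determinant inequality for $E\oplus E^\perp$ gives
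$$\varepsilon^{-2m}\le\det(I+\varepsilon^{-8}VV^T)\le(1+4m\varepsilon^{-8}/d)^de^{4m}.$$
So the process stops before $m=5d$. All the differences then lie in $\varepsilon^{-1}VB_2+\varepsilon^3B_2$.

Apply Lemma 3 iv), with $\sigma=\varepsilon^5$ and $h=p^2n$, to the $2m$ points whose differences were chosen. This gives a subspace $W$ as in Lemma 11, and every difference is within $2\varepsilon^3$ of $W$. Let $\mathcal A$ consist of one point from each cell and the columns of $A'$.

**Case 2.** *There is no such $E$.* We show that $X$ is exceptional.

Let $\widehat B=\operatorname{conv}B_X$. For $\dim E\le d$ choose an odd measurable maximizer $a(g)\in B_X$ of $\langle a,\Pi_{E^\perp}g\rangle$, and put $H=\sqrt n\,\mathbb E\,a(g)g^T$. Then $\|H\|_{HS}^2\le n$ and $\operatorname{tr}(\Pi_{E^\perp}H)\ge\eta n$. So $\Pi_{E^\perp}H$ has at least $\eta^2n/4$ singular values at least $\eta/2$.

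For $0<\rho<1$, the average $\mathbb E_{g'}a(\rho g+\sqrt{1-\rho^2}g')$ lies in $\widehat B$. By its Hermite expansion, it differs from $\rho Hg/\sqrt n$ by at most $\rho^2$ in $L_2$. Hence
$$\mathbb E\operatorname{dist}(Hg,\rho^{-1}\sqrt n\widehat B)\le\rho\sqrt n.$$

Form successively $\Sigma_t=\sum_{i\le t}H_iH_i^T$, taking for $E$ at each step the current eigenspace for the eigenvalues at least $1$. While $\dim E\le d$, each step increases $\log\det(I+\Sigma_t)$ by at least $c\eta^4n$. This quantity is at most $n\log(1+t)$. So for some $t\le t(p)$ we reach $\Sigma_t\ge\Pi_{E_0}$ with $\dim E_0>d$. By Jensen's and Markov's inequalities, the symmetric convex set
$$D=\{v\in E_0:\ |v|\le2\sqrt n,\ \operatorname{dist}(v,t\rho^{-1}\sqrt n\widehat B)\le4t\rho\sqrt n\}$$
has Gaussian measure at least $1/2$ in $E_0$.

By Maurey's sampling argument, each point of $\widehat B$ is within $\rho^2$ of an average of $\rho^{-4}$ points of $B_X$. Together with (6), this gives $\|v\|^p\le C(p,\rho)n^{p/2}+n(5t\rho)^p$ on $D$. For $\rho$ small in terms of $p$, and $n$ large, we get $\|v\|^p\le p^2n$ on $D$.

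Pass to the coordinates of Lemma 11 with $W=0$. By Lemma 3 iii), there is a set $I$ of $d/2$ coordinates beyond $d_0$ on which the Gaussian vector of $E_0$ has covariance at least $P^{-2}$ times the identity. By Anderson's inequality, the projection of $PD$ to $\mathbb R^I$ has Gaussian measure at least $1/2$.

Let $|x|\le p^2\sqrt n$. By Lemma 4 iii) and iv), there are $v,v'\in PD$ such that $x+v'-v$ vanishes at all but $2p^2n$ coordinates of $I$. Then (7) gives
$$\|x\|^p\le Cpn+(n-d/2+2p^2n)P^p\le n(1-C_1pL/2+CpL),$$
with $C$ independent of $C_1$. Since $B_X\subset PB_2$, a large $C_1$ gives $d(X,\ell_2^n)\le p^2n^{1/p-1/2}$. By (6), $X$ is exceptional. ///

Fix these coordinates. For $a\in B_X$, let $a_0\in\mathcal A$ be a point with $a-a_0\in W_0+\varepsilon^2B_2$. Put
$$m=n/L^3,\qquad\ell(t)=\min\Big\{s,\ \log^+\frac1{\sqrt n|t|}\Big\}.$$
The next lemma is the alternative announced in the introduction.

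**Lemma 13.** *Let $\mathcal F\subset W_0^\perp$ be a subspace of dimension at least $n/2$. Let $\Psi(\mu,f)$ be a continuous function of a probability $\mu$ on $\mathcal A$ and of $f\in[0,s]^{\mathcal A}$, concave in $\mu$. Then there are $f$ and a maximizer $\mu$ of $\Psi(\cdot,f)$ such that:*

*i) $f(a)\le\int\ell(\langle a,\xi\rangle)\,d\nu(\xi)$ on $\mathcal A$, for some probability $\nu$ on the unit sphere of $\mathcal F$.*

*ii) There are a subspace $Z$ with $\dim Z\le p^9n$ and a set $I$ of at most $CLm$ coordinates such that $\mathbb E_\mu\ell(\langle a,\xi\rangle)\le2\mathbb E_\mu f$ for all unit $\xi\in\mathcal F\cap Z^\perp$ with $\xi_I=0$.*

*iii) There is a matrix $\Xi$ with at most $m$ rows, all in $\mathcal F$, such that the eigenvalues of $\Xi\Xi^T$ lie in $[1/P,P]$ and*
$$\sum_t\ell((\Xi a)_t)\ge m(f(a_0)-3)\qquad(a\in B_X).$$

**Proof:** Let $h=p^9n$, and let $\mathcal N$ be the weakly compact convex set of probabilities $\nu$ on the sphere of $\mathcal F$ with $\|\int\xi\otimes\xi\,d\nu\|\le1/h$. For independent $\xi_1,\dots,\xi_m\sim\nu$ put
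$$r_t=\Big\langle\Big(p^{10}I+\sum_i\xi_i\otimes\xi_i\Big)^{-1}\xi_t,\xi_t\Big\rangle.$$
Let $\chi$ be $0$ up to $1-2p^2$, $1$ from $1-p^2$ on, and affine in between. Define
$$q_\nu(\xi)=\mathbb E[\chi(r_1)\mid\xi_1=\xi],\qquad f_\nu(a)=\int q_\nu(\xi)\,\ell(\langle a,\xi\rangle)\,d\nu(\xi).$$
The Kakutani–Fan–Glicksberg fixed point theorem gives a pair $(\mu,\nu)$ such that $\mu$ maximizes $\Psi(\cdot,f_\nu)$ and $\nu$ maximizes
$$\nu'\longmapsto\int q_\nu(\xi)\,\mathbb E_\mu\ell(\langle a,\xi\rangle)\,d\nu'(\xi)$$
on $\mathcal N$. Put $f=f_\nu$. Then i) holds, and the last maximum equals $\mathbb E_\mu f$.

ii) Let $Z$ be spanned by a maximal orthonormal family in $\mathcal F$ on which the last integrand exceeds $\mathbb E_\mu f$. It has fewer than $h$ members, because the uniform measure on $h$ of them would belong to $\mathcal N$. It remains to find $I$ such that $q_\nu(\xi)\ge1/2$ when $\xi_I=0$.

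If $q_\nu(\xi)<1/2$, then $r_1<1-p^2$ with conditional probability above $1/2$. By the Sherman–Morrison formula, this event implies $\operatorname{dist}(\xi,\operatorname{span}(\xi_2,\dots,\xi_m))\le p^4$. So the span $G$ of $12Lm$ independent samples satisfies $\mathbb E\operatorname{dist}(\xi,G)^2\le2p^8$. Thus all such $\xi$ are within $2p^4$ of the eigenspace of $\mathbb E\Pi_G$ for the eigenvalues at least $1/2$. This space has dimension at most $CLm$. Apply Lemma 3 ii) to it, with $m$ spare coordinates.

iii) For $a\in\mathcal A$, the variable $Y_a=\sum_t\chi(r_t)\ell(\langle a,\xi_t\rangle)$ has mean $mf(a)$. Removing one sample increases each of the other $r_t$ but does not increase the sum of all the $r_t$. So the total increase is at most $1$. Hence changing one sample changes $Y_a$ by at most $Csp^{-2}\le p^{-3}$. By the bounded differences inequality, $Y_a\ge m(f(a)-1)$ for all $a\in\mathcal A$, except with probability $|\mathcal A|e^{-2p^6m}=o(1)$.

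Keep the $\xi_t$ with $\chi(r_t)>0$. If $\Gamma$ is the full Gram matrix, then $1-r_t=p^{10}((p^{10}I+\Gamma)^{-1})_{tt}$. So the Gram matrix $\Gamma'$ of the vectors kept has
$$p^{10}\operatorname{tr}(p^{10}I+\Gamma')^{-1}\le2p^2m,$$
and at most $4p^2m$ of its eigenvalues are below $p^{10}$. By Lemma 3 iii) and Lemma 4 i), discarding $Cp^2n$ more vectors gives the required bounds for $\Xi\Xi^T$. This costs at most $Csp^2n\le m$ in each sum.

Finally $|\Xi(a-a_0)|\le P\varepsilon^2$ for $a\in B_X$. So in passing from $a_0$ to $a$, all but $P\varepsilon^2n$ terms of the sum drop by at most $\log2$. The total loss is again at most $m$. ///

The matrix $\Xi$ is used as follows. Let $Y$ have coordinates satisfying (7), and let $J$ be a set of at most $2n/Q^2$ coordinates. Suppose that $y\in Y$ has $|y|\le e^{CQ}$ and $|y_{J^c}|\le PR$, where $1\le R\le e^{CQ}$. Suppose also that $\Xi a$ is a subvector of $y$, located beyond $d_0$ and outside $J$. Since $|\sqrt nt|^p\le\max(1,|\sqrt nt|)^p-p\ell(t)/2$, we get from (7) and Lemma 13 iii)
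$$\|\sqrt n\,y\|_Y^p\le n(1+CpL+2p\log R)-\tfrac12pmf(a_0).\tag{8}$$
Given $f$, we define on $\mathcal A$ the weight
$$w=\exp\big(-(f-8L^5)_+/(8L^3)\big).$$

**Proposition 14.** *Let $X$ be non-exceptional. There is a set $I$ of $n/L$ coordinates, containing the first $d_0$, with disjoint subsets $J,I_1,I_2$ beyond $d_0$, where $|J|=2n/Q^2$ and $|I_2|=m$, such that the following holds. Here $\pi$ is the coordinate projection onto $\mathbb R^{I^c}$.*

*i) There are $f$ and $\Xi$ as in Lemma 13 iii). The matrix $\Xi$ vanishes on $\mathbb R^J$, and its restriction to $\mathbb R^{I_1}$ has a right inverse of norm at most $P$.*

*ii) There are a covariance matrix $\Sigma_*$ on $\mathbb R^{I^c}$, with eigenvalues in $[e^{-CQ},P]$, and a subspace $E\subset\mathbb R^{I^c}$ of dimension $|J|$, such that $w(a)\pi a\in C\Sigma_*^{1/2}B_2+E$ for all $a\in\mathcal A$.*

*iii) With probability at least $1-e^{-p^4n/2}$, a vector $z\sim N(0,\Sigma_*)$ has this property: every point of $\mathbb R^{I^c}$ within $\varepsilon^{3/2}\sqrt n$ of $z$ equals $\pi v$ for some $v$ with*
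$$|v|\le P\sqrt n,\qquad\|v\|^p\le(n-|I|)(1-pL+Cp\log L).\tag{9}$$

**Proof:** Fix $J$. Apply Lemma 13 to $\mathcal F=(W_0+\mathbb R^J)^\perp$ and $\Psi=-\mathbb E_\mu f$, so that $\mathbb E_\mu f=\min f$.

Suppose that $\min f\ge L^5$. Give an arbitrary $Y$ the coordinates of Lemma 11 with $W=0$. Complete $\Xi$ to a square matrix $T$ with singular values in $[1/P,P]$, placing the rows of $\Xi$ last. By (8) and (7),
$$\|T:X\to Y\|\le e^{-cL^2}n^{1/p-1/2},\qquad\|T^{-1}:Y\to X\|\le Pn^{1/p-1/2}.$$
This would make $X$ exceptional.

So there is a probability $\mu_0$ on $\mathcal A$ with
$$\mathbb E_{\mu_0}\ell(\langle a,\xi\rangle)\le2L^5\qquad(\xi\in\mathcal F_0,\ |\xi|=1).\tag{10}$$
Here $\mathcal F_0$ has codimension at most $p^9n$ in $\mathbb R^{I_0^c}$, and $I_0$ is a set of at most $Cn/L^2$ coordinates containing $J$ and the first $d_0$. Let $\pi_0$ be the projection onto $\mathbb R^{I_0^c}$, and let $n_1=n-|I_0|$.

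Apply Lemma 13 again, to $\mathcal F_0$ and
$$\Psi(\mu,f)=(\det\Sigma)^{1/n_1},\qquad\Sigma=n\mathbb E_\mu\,w(a)^2\,\pi_0a\otimes\pi_0a.$$
From now on $\mu,f,w,\Xi$ refer to this second application. The first-order conditions for a maximal determinant, as in John's theorem, give
$$w(a)^2\langle\Sigma^{-1}\pi_0a,\pi_0a\rangle\le n_1/n\qquad(a\in\mathcal A),\tag{11}$$
with equality on the support of $\mu$.

*We show that $\mathbb E_\mu f\le CL^8$.* By (10) and Lemma 13 i), $\mu_0\{w=1\}\ge3/4$. Using (10) again, the matrix $\Sigma'=n\mathbb E_{\mu_0}[\pi_0a\otimes\pi_0a;\,w=1]$ is at least $e^{-17L^5}$ as a form on $\mathcal F_0$. By (11), $\operatorname{tr}(\Sigma^{-1}\Sigma')\le n$. Hence at most $2p^9n$ eigenvalues of $\Sigma$ are below $e^{-18L^5}$.

Under $\mu$, the vector $\Sigma^{-1/2}w(a)\pi_0a$ has squared length $n_1/n$. Its component in that eigenspace has mean square at most $2p^9$. So $|w(a)\pi_0a|\ge ce^{-9L^5}$ with probability at least $1-4p^9$. As $|a|\le P$, this inequality implies $f(a)\le CL^8$. Since $f\le s$ always, the assertion follows.

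*Application of Theorem 1.* Choose $I_1$ by Lemma 3 ii), applied to the row space of $\Xi$, and then choose $I_2$. Let $I$ contain $I_0,I_1,I_2$ and the coordinates from the second application of Lemma 13 ii). This gives i).

Let $\tilde a\in B_X$ be the following random vector. With probability $1-p$ it is $w(a)a$, where $a\sim\mu$. With probability $p$ it is $e^{-5Q}e_i$, where $i\notin I$ is uniform. Put $M=n\mathbb E\,\tilde a\otimes\tilde a$. Since $\operatorname{tr}M\le Pn$, there is a spectral subspace $Z_1$ of dimension at most $p^9n$ such that $M\le P$ on $Z_1^\perp$.

Let $\Phi x=(\pi x,\Pi_{Z_1}x)$, and let $\mathcal R$ be the span of the values of $\Phi\tilde a$. Its dimension $n_2$ lies between $n-|I|$ and $n-|I|+p^9n$. Give $\mathcal R$ the Euclidean structure in which $n_2\mathbb E\,\Phi\tilde a\otimes\Phi\tilde a$ is the identity.

Consider the $\xi\in\mathcal F_0\cap\mathbb R^{I^c}$ which are orthogonal to $Z_1$ and to the subspace from the second application of Lemma 13 ii). Acting on the first component, they form a space of functionals on $\mathcal R$ of codimension at most $4p^9n$. Let $Z$ be its annihilator. For such $\xi$ with $|\xi|=1$,
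$$\mathbb E\,\ell(\langle\tilde a,\xi\rangle)\le2\mathbb E_\mu f+\mathbb E_\mu\log(1/w)+ps\le CL^8.$$
In particular $e^{-2Q}/2\le\langle M\xi,\xi\rangle\le P$. By the upper bound, renormalizing $\xi$ in $\mathcal R^*$ increases $\ell$ by at most $CL$. Markov's inequality then gives (1). The lower bound and (11) give $|\Pi_{Z^\perp}\Phi\tilde a|\le2$.

So Theorem 1 applies to $\Phi\tilde a$ and $b=\Pi_{Z_1^\perp}\tilde a/P$. Regard the resulting covariance $\Sigma_0$ in the ordinary Euclidean structure of $\mathbb R^{I^c}\oplus Z_1$. There its trace is at most $P_1n$, for a fixed $P_1=p^{-C}$. Obtain $\Sigma_c$ by truncating its eigenvalues at $P_1p^{-10}$. This changes at most $p^{10}n$ eigenvalues, and the density of $N(0,\Sigma_c)$ with respect to $N(0,\Sigma_0)$ is at most $e^{p^{10}n}$. Thus, with probability at least $1-e^{-p^4n/2}$, a vector $y\sim N(0,\Sigma_c)$ satisfies the conclusion of Theorem 1 and $|y|\le P\sqrt n$. Let $z$ be the first component of $y$, and $\Sigma_*$ its covariance.

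*Proof of ii).* The ellipsoid $\Sigma_0^{1/2}B_2$ contains $e^{-CQ}\Phi(B_2\cap\mathbb R^{I^c})$. Hence so does $\Sigma_c^{1/2}B_2$, with another $C$. This and the truncation give the eigenvalue bounds. By (11), $w(a)\pi a\in2\pi M^{1/2}B_2$ for $a\in\mathcal A$. By the spectral assertion of Theorem 1, $\Phi M^{1/2}B_2$ is contained in $C\Sigma_c^{1/2}B_2$ plus a subspace of dimension at most $n/Q^2+p^{10}n\le|J|$. Project onto the first component.

*Proof of iii).* If $x\in\mathbb R^{I^c}$ and $|x-z|\le\varepsilon^{3/2}\sqrt n$, then $y+\Phi(x-z)$ is within $e^{CQ}\varepsilon^{3/2}\sqrt n\le\varepsilon\sqrt{n_2}$ of $y$ in the structure of $\mathcal R$. Theorem 1 writes it as $\Phi v$, with $v=\sum\lambda_i\tilde a_i$. Then $\pi v=x$, and $\|v\|^p$ is as required. The component of $v$ in $Z_1$ is at most $P\sqrt n$ by the bound on $y$. The component in $Z_1^\perp$ is at most $P\sqrt n$ by the bound on $\sum\lambda_ib_i$. ///

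**Proof of Theorem 2 ii):** Apply Proposition 14 to non-exceptional spaces $X$ and $Y$. Let $m_X$ and $m_Y$ be the numbers of rows of $\Xi_X$ and $\Xi_Y$. We describe $x\in X$ by new coordinates $(h,e,u,r)$:

- $(h,e)$ is the orthogonal decomposition of $\Sigma_*^{-1/2}\pi x$, with $e\in\Sigma_*^{-1/2}E$, written in orthonormal bases;
- $u=x_J$;
- $r\in\mathbb R^{|I|-|J|}$ begins with $\Xi_Xx$, followed by $m_Y$ coordinates of $x$ in $I_2$. It ends with the orthogonal projection of $x_{I\setminus J}$ onto the common kernel of these functionals in $\mathbb R^{I\setminus J}$.

By Proposition 14 i), the map $x_{J^c}\mapsto(r,\pi x)$ and its inverse have norm at most $P$. Define $(h',e',u',r')$ on $Y$ in the same way, except that $r'$ begins with $m_X$ coordinates in $I_2$, followed by $\Xi_Yy$.

Let $n_h=n-|I|-|J|$. Take a uniform $U\in O(n_h)$ and two $|J|\times n_h$ matrices $G,G'$ with $N(0,1/n_h)$ entries, all independent. With probability tending to $1$, both $G$ and $G'$ have norm at most $3$. Let $P_0=p^{-C}$ bound $\|\Sigma_*^{1/2}\|$ and the Euclidean radius of the unit ball in both spaces, and put $\tau=p^8P_0^{-2}$. Define $T:X\to Y$ by
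$$h'=Uh,\qquad e'=\tau u+Gh,\qquad e=\tau u'+G'h',\qquad r'=r.$$
These relations determine an isomorphism, and they are symmetric in $X$ and $Y$. It therefore suffices to prove that, with probability tending to $1$,
$$\|\sqrt n\,Ta\|_Y^p\le n(1-pL+Cp\log L)\qquad(a\in B_X).\tag{12}$$
Indeed, (12) gives $\|T\|\le pL^Cn^{1/p-1/2}$, and the same bound then holds for $T^{-1}$.

For $a\in B_X$, the construction and Proposition 14 ii) give
$$|Ta|\le e^{CQ},\qquad|(Ta)_{J^c}|\le P/w(a_0),\qquad|\pi T(a-a_0)|\le e^{CQ}\varepsilon^2.$$
Moreover, $\Xi_Xa$ is a subvector of $Ta$ located in $I_2$.

**Case 1.** $f(a_0)>8L^5$. Apply (8) with $R=\min(1/w(a_0),e^{CQ})$. Since $2n\log R\le mf(a_0)/4$, we get $\|\sqrt nTa\|^p\le n(1+CpL-2pL^2)$. This implies (12).

**Case 2.** $f(a_0)\le8L^5$, so that $w(a_0)=1$. It suffices to find $v\in Y$ satisfying (9) with $\pi v=\sqrt n\,\pi Ta$. For then $\sqrt nTa-v$ is supported on $I$, and (7) gives
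$$\|\sqrt nTa-v\|^p\le|I|(1+CpL)+CpQ|J|+Cpn\le|I|+Cpn.$$
Adding this to (9) gives (12), because $|I|=n/L$.

Let $h$ and $u$ be the coordinates of $a_0$, and put $t=|h|\sqrt{n/n_h}$. By Proposition 14 ii), $t\le C$. If $t\le p^2/P_0$, then $|\pi Ta|\le Cp^2$, and $v=\sqrt n\,\pi Ta$ satisfies (9).

Otherwise, with $\Sigma_*$ taken in $Y$,
$$t^{-1}\sqrt n\,\pi Ta_0=\Sigma_*^{1/2}\big(\sqrt{n_h}\,Uh/|h|,\ g+z_0\big),$$
where $g=\sqrt{n_h}\,Gh/|h|$ is standard Gaussian and $z_0=\tau\sqrt n\,u/t$ has length at most $p^6\sqrt n$. The first component becomes standard Gaussian if its length is replaced by an independent chi variable. With probability at least $1/2$, this moves it by at most $C$. So by Lemma 4 iv), except with probability $2e^{-p^4n/5}$, the vector $t^{-1}\sqrt n\,\pi Ta_0$ is within $P$ of a point $z$ having the property in Proposition 14 iii).

Since $|\mathcal A|\le2e^{p^{10}n}$, this holds for all such $a_0$ at once, with probability tending to $1$. Then $t^{-1}\sqrt n\,\pi Ta$ is within $\varepsilon^{3/2}\sqrt n$ of $z$. Multiply the vector given by Proposition 14 iii) by $t$. As $t^p\le1+Cp$, the result is the required $v$. ///

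**Remark.** By Theorem 2, both the lower and the upper limit of $\operatorname{diam}(\mathcal M_n^p)/n^{2/p-1}$, as $n\to\infty$, equal $p^{2+o(1)}$ as $p\to0$. So $C_p$ in [B-B-P] cannot be replaced by an absolute constant, nor by $cp^{q}$ for any $q<2$. Some lower bound on $n$ is necessary in ii), as $n=1$ shows. The proof does not determine the best $n_0(p)$ or the exact power of the logarithm.
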